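\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\M{\mathcal M}\def\T{\mathcal T}\def\K{\mathcal K}\def\X{\mathcal X}

\begin{document}

\title{The Freezing Transition of Dipole-Conserving Lattice Gases
in One and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Dipole conservation, Hilbert space fragmentation,
freezing transition, kinetically constrained lattice gas, stack model,
height profile

\begin{abstract}
We determine when the dynamics of a dipole-conserving lattice gas connects
almost all configurations with given conserved quantities. Each site holds at
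most $q$ particles, and a move rearranges the particles in a cube of side $k$
without changing their number or their center of mass. In one dimension we
find the phase diagram in the plane of density and dipole moment. Inside an
explicit region a single class of mutually accessible configurations contains
all but an exponentially small fraction of a symmetry sector. Outside it every
class is exponentially small. For a centered dipole moment the region is
$1/(k-2)<\rho<q-1/(k-2)$; this proves the weak fragmentation that has been
conjectured for these densities on the basis of numerical work. In two or more
dimensions, for $k\ge5$, we show that there is no freezing transition: one
class dominates at every density $0<\rho<q$.
\end{abstract}

\section{Introduction}\label{intro}

A {\it dipole-conserving lattice gas} is a system of particles whose local
motions leave the center of mass fixed. Such systems are the standard examples
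of {\it Hilbert space fragmentation}, in which the states with given values of
the conserved quantities split into many pieces that the dynamics cannot
connect \cite{Sala,KHN,MBR}. We ask when one piece is nevertheless almost
everything. Earlier work on this question is discussed in
Remark~\ref{earlier}.

Fix integers $d\ge1$, $q\ge1$ and $k\ge3$, and let $\Lambda=\{1,\dots,L\}^d$.
A configuration is a map $n:\Lambda\to\{0,\dots,q\}$. The site $y$ holds $n(y)$
{\it particles} and $q-n(y)$ {\it holes}; it is {\it empty} if $n(y)=0$ and
{\it full} if $n(y)=q$. The {\it charge} and the {\it dipole moment} are
\[
N(n)=\sum_y n(y),\qquad P(n)=\sum_y y\,n(y)\in\Z^d .
\]
A {\it move} replaces $n$ by a configuration that has the same $N$ and $P$ and
differs from $n$ only within a cube of side $k$. The simplest moves are the
{\it pair hops}, in which two particles take unit steps in opposite
directions. Our results hold for any set of allowed moves that is closed under
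reversal and includes all pair hops.

A {\it sector} $\Omega$ consists of all configurations with given $N$ and $P$.
It is partitioned into {\it classes} of configurations that can be reached from
one another. In the quantum setting the classes span the Krylov subspaces. We
write $\phi(\Omega)$ for the fraction of $\Omega$ occupied by its largest
class. A sequence of sectors is {\it weakly fragmented} if $\phi\to1$, and
{\it strongly fragmented} if $\phi$ decays exponentially in the volume. Sectors
are labeled by their {\it moments}
\begin{equation}\label{moments}
\rho=L^{-d}N,\qquad \pi=L^{-d-1}\sum_y\bigl(y-c(\Lambda)\bigr)n(y),
\end{equation}
where $c(\Lambda)$ is the center of $\Lambda$. For most configurations of given
charge $\pi$ is close to zero.

Consider first $d=1$. Put $\kappa=k-2$ and $a=1/\kappa$, and assume that
$\kappa q>2$, so that $a<q-a$. Define
\begin{equation}\label{pic}
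A(\rho)=\frac{(\rho-a)(q-\rho)}{2(q-a)},\qquad
\pi_c(\rho)=A\bigl(\min\{\rho,q-\rho\}\bigr).
\end{equation}
In the {\it thermal region} $\T=\{(\rho,\pi):|\pi|<\pi_c(\rho)\}$ we prove that
$1-\phi\le e^{-cL}$ (Theorem~\ref{weak}). In the {\it frozen region}
$|\pi|>\pi_c(\rho)$, which contains all densities outside $[a,q-a]$, we prove
that $\phi\le e^{-cL}$ (Theorem~\ref{strong}). For example, when $q=2$ and
$k=4$ the pair hops are the matrix elements of the spin-one Hamiltonian
$H_3+H_4$ of \cite{Sala}. At $\pi=0$ this model is therefore weakly fragmented
for $1/2<\rho<3/2$.

For $d\ge2$ and $k\ge5$ the frozen region disappears. We prove that
$1-\phi\le e^{-cL^d}$ for all moments in the interior of their range, however
small the density (Theorem~\ref{higher}).

Our use of gaps and a height profile follows the study of facilitated exclusion by Goldstein,
Lebowitz and Speer \cite{GLS}. They recode the lengths of runs of particles as
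heights of stacks, and the transition then occurs at mean stack height one.
Above this value they isolate a subspace, defined by excluding certain short
stacks, on which the dynamics is easy to understand. Below it they use a height
profile and blocks of empty sites that persist forever.

A similar recoding is available here. Assign to two consecutive particles at
distance $g$ a stack of height $\kappa+1-g$. A pair hop can push these
particles apart only if the height is at least two, and the stack then passes
one unit to each neighboring stack. Mean height one corresponds to density $a$.
We call a configuration {\it linked} if all stacks have positive height, both
in this recoding and in the corresponding recoding of the holes. The main step
is to show that the linked configurations of a sector lie in one class. A
typical configuration is not linked, but it contains a linked piece, and in
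$\T$ this piece can absorb the rest one site at a time. For $d\ge2$ a sparse
network of closely spaced particles plays the part of the linked piece.

\begin{remark}\label{earlier}
Strong and weak fragmentation in these models were discovered in
\cite{Sala,KHN}, where the weak case was observed numerically. Morningstar,
Khemani and Huse \cite{MKH} found that a transition between the two can be
driven by the density. Pozderac, Speck, Feng, Huse and Skinner \cite{Poz}
derived the critical density $1/(k-2)$ for a chain with unbounded occupation
numbers. The closest work is that of Classen-Howes, Senese and Prakash
\cite{CSP}. They proved, for every $q$, that typical sectors are strongly
fragmented below this density, and gave numerical evidence for weak
fragmentation above it. Thus the case $\pi=0$ of Theorem~\ref{strong} is
theirs, and our Lemma~\ref{barrier} is a version of the blockages and fully
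extended states of \cite{Poz,CSP}. We know of no earlier proof of weak
fragmentation for finite $q$, of the curve \eqref{pic}, or of the result for
$d\ge2$.

Two further ideas come from elsewhere. Deforming a height profile at its
highest point is familiar from tilings \cite{Thurston}. Growth from a rare seed
is the mechanism of bootstrap percolation \cite{AL}, and it also accounts for
the absence of a transition in Kob--Andersen models \cite{TBF}. For recent
results on the recurrent classes of facilitated exclusion in $d\ge2$, a process
that does not conserve $P$, see \cite{KLS}.
\end{remark}

\section{Preliminary considerations}\label{prelims}

We write $n\sim n'$ when $n$ and $n'$ are in the same class. It is enough to
prove strong fragmentation when all moves are allowed, and weak fragmentation
when only pair hops are allowed. Both sets of moves are invariant under
reflections and under the exchange $n\mapsto q-n$ of particles and holes.

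The norm $|\cdot|$ on $\R^d$ is the maximum norm. A {\it box} $Q$ is a product
of lattice intervals; $\ell(Q)$ is its longest side and $c(Q)$ its center.
Positive constants $c$ and $C$ do not depend on $L$ and may change from line to
line.

The moments of a function $g:[0,1]^d\to[0,q]$ are $\int g$ and
$\int(s-s_c)g(s)\,ds$, where $s_c=(\frac12,\dots,\frac12)$. Let $\M$ be the
compact convex set of all such moments. For $d=1$ it is given by
$|\pi|\le\rho(q-\rho)/(2q)$. {\it From now on $\Omega_L$ is a sequence of
sectors whose moments converge to a point $(\rho,\pi)$ in the interior of
$\M$.}

To count configurations we use a product measure. The function
\[
m(\theta)=\sum_{j=0}^q je^{j\theta}\Big/\sum_{j=0}^q e^{j\theta}
\]
is strictly increasing and satisfies $m(-\theta)=q-m(\theta)$. For
$\alpha\in\R$ and $\beta\in\R^d$ let $\theta(s)=\alpha+\beta\cdot(s-s_c)$ and
$f(s)=m(\theta(s))$. Let $\mu$ make the $n(y)$ independent, with $\mu(n(y)=j)$
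proportional to $e^{j\theta(y/L)}$. These probabilities are all at least some
$p_0>0$ independent of $L$. We put $f_y=f(y/L)$ and $\xi_y=n(y)-f_y$.

\begin{lemma}\label{tilt}
One can choose $\alpha$ and $\beta$ so that $f$ has moments $(\rho,\pi)$. With
this choice $\mu(\cdot\mid\Omega_L)$ is uniform and
$\mu(\Omega_L)=e^{-o(L^d)}$.
\end{lemma}

\begin{proof}
Consider
\[
\int\log\Bigl(\sum_je^{j\theta(s)}\Bigr)ds-\alpha\rho-\beta\cdot\pi .
\]
The integral is at least $q\int\max\{\theta,0\}$, which is the support function
of $\M$. Since $(\rho,\pi)$ is an interior point, the expression tends to
infinity with $(\alpha,\beta)$. At a minimum its gradient vanishes, so $f$ has
the required moments. Uniformity holds because $\mu(n)$ depends only on $N$ and
$P$.

Fix $\delta>0$ and a corner cube $B\subset\Lambda$ of side
$\lfloor\delta L\rfloor$. We try to complete the configuration outside $B$ to
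an element of $\Omega_L$. By the law of large numbers, with probability tending
to one, the charge and dipole moment needed in $B$ are within $o(L^d)$ and
$o(L^{d+1})$ of their means. Such values are attained. For $d=1$ the needed
moments converge to an interior point of $\M$, and one passes from the
left-packed to the right-packed configuration by steps that raise $P$ by one.
For $d\ge2$ we use Lemma~\ref{fill}, whose proof does not depend on this
estimate. Hence $\mu(\Omega_L)\ge\frac12p_0^{(\delta L)^d}$ for large $L$, and
$\delta$ is arbitrary.
\end{proof}

We keep this choice of $\mu$. By the lemma, an event of $\mu$-probability at
most $e^{-cL^d}$ contains only an exponentially small fraction of $\Omega_L$.

We will need prescribed patterns whose surroundings are typical on every scale.
Let $B\subset\Lambda$ be a cube on which a pattern $\sigma_B$ has been
specified. Call $B$ {\it $\epsilon$-regular} if $n=\sigma_B$ on $B$ and
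\begin{equation}\label{reg}
\Bigl|\sum_{y\in R\setminus B}\xi_y\Bigr|\le
\epsilon\max\{\ell(B),\ell(R)\}^d
\quad\text{for every box $R\subset\Lambda$ meeting $B$.}
\end{equation}

\begin{lemma}\label{seeds}
For each $\epsilon>0$ there is an $\ell_0$ with the following property. For all
$\ell\ge\ell_0$ and $\gamma>0$ there is a $c>0$ such that, if $L$ is large and
$\X$ is a family of at least $\gamma L^d$ cubes of side $\ell$ with arbitrary
specified patterns, then with $\mu$-probability at least $1-e^{-cL^d}$ at least
$cL^d$ cubes of $\X$ are $\epsilon$-regular.
\end{lemma}

The proof is in Appendix~\ref{appseeds}. Suppose that $B$ is $\epsilon$-regular
and $Q\supset B$ is a box. When $Q$ is cut in two by a coordinate hyperplane,
one part meets $B$. So the sum of $\xi$ over either part, with $B$ omitted, is
at most $2\epsilon\ell(Q)^d$ in absolute value. Summation by parts then gives
\begin{equation}\label{reg2}
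\Bigl|\sum_{Q\setminus B}\xi_y\Bigr|\le\epsilon\ell(Q)^d,\qquad
\Bigl|\sum_{Q\setminus B}(y-c(Q))\xi_y\Bigr|\le3\epsilon\ell(Q)^{d+1}.
\end{equation}

For the rest of this section, and in Sections~\ref{frozen} and~\ref{thermal},
$d=1$ and $\kappa q>2$. The two symmetries preserve $\T$ and allow us to assume
that $\alpha\le0\le\beta$. Then $f$ is nondecreasing, $\rho\le q/2$ and
$\pi\ge0$. For $J=[l,r]\subset[0,1]$ let $(\rho_J,\pi_J)$ be the moments of
$u\mapsto f(l+(r-l)u)$. These depend continuously on $J$, even when $J$ shrinks
to a point, and $\pi_J\ge0$. Define
\[
G_l(t)=\int_l^t(t-s)\bigl(a-f(s)\bigr)ds,\qquad
\Gamma(t)=\int_t^1(s-t)\bigl(q-f(s)\bigr)ds .
\]

\begin{lemma}\label{criterion}
Let $J=[l,1]$ with $l<1$. Then $\pi_J<A(\rho_J)$ if and only if $G_l<\Gamma$ on
$J$. If $\pi_J>A(\rho_J)$, then $G_l(t)>\Gamma(t)$ for some $t\in(l,1)$.
\end{lemma}

\begin{proof}
For $t=1-u(1-l)$ with $0\le u\le1$, direct integration gives
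\[
\frac{\Gamma(t)-G_l(t)}{(1-l)^2}
=\frac{\rho_J-a}2-\pi_J-u(\rho_J-a)+\frac{q-a}2u^2 .
\]
If $\rho_J\ge a$, the minimum is at $u=(\rho_J-a)/(q-a)$ and equals
$A(\rho_J)-\pi_J$. If $\rho_J<a$, then $A(\rho_J)<0\le\pi_J$ and the expression
is negative at $u=0$. Both statements follow, the second with the help of
continuity.
\end{proof}

\section{The frozen region}\label{frozen}

In this section all moves are allowed. We show that a typical configuration has
many blocks of sites that remain empty forever.

Let $U_n(y)=\sum_{i\le y}(y-i)n(i)$. The second difference of $U_n$ is $n$, so
$U_n$ is convex. A move on the sites $i+1,\dots,i+k$ changes $U_n(y)$ only at
the $\kappa$ points with $i+1<y<i+k$.

Suppose that $n$ vanishes on an interval $I$ of $k$ sites. Let
$z:\Z\to\{0,1\}$ equal one exactly at the distances $\kappa,2\kappa,\dots$ from
$I$. Let $V$ be the function with second difference $z$ that agrees with $U_n$
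on $I$. The two functions then agree, and are affine, on the interval $I^+$
formed by $I$ and its two neighbors.

\begin{lemma}\label{barrier}
Let $I^+\subset[1,y_1]$ with $y_1+k\le L$. Suppose that $U_n\le V$ on
$[1,y_1]$, and that $U_{n'}\le V$ on $[y_1,y_1+k]$ for every $n'$ in the sector
of $n$. Then every $n'\sim n$ vanishes on $I$.
\end{lemma}

\begin{proof}
We show that moves preserve the following property: $U\le V$ on $[1,y_1+k]$,
with equality on $I^+$. Let $U'$ be the result of a move on $i+1,\dots,i+k$.

The inequality can fail only at a point $y<y_1$ with $i+1<y<i+k$. In that case
the integer-valued function $U'-V$ is nonpositive at $i+1$ and at $i+k$, and
positive at $y$. So it has an increment at least $1$ followed later by an
increment at most $-1$. Its second differences thus add up to at most $-2$ over
some set of at most $\kappa$ consecutive sites. This is impossible, because
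$U'$ is convex and $\kappa$ consecutive sites carry at most one unit of $z$.

The interval $I^+$ has $\kappa+4$ points, so two adjacent ones are unaffected
by the move. Convexity now gives $U'\ge V$ on $I^+$, and hence equality there.
\end{proof}

\begin{theorem}\label{strong}
Let $d=1$ and $\kappa q>2$. If $|\pi|>\pi_c(\rho)$, then
$\phi(\Omega_L)\le e^{-cL}$ for some $c>0$ and all large $L$.
\end{theorem}

\begin{proof}
With our normalization $\pi>A(\rho)$. By Lemma~\ref{criterion} there is a
$t_1\in(0,1)$ with $G_0(t_1)>\Gamma(t_1)>0$, and in particular $f(0)<a$. Choose
$\eta>0$ and $\delta\in(0,t_1/3)$ so that
\[
f\le a-\eta\ \text{ on }[0,2\delta],\qquad
G_l(t_1)\ge\Gamma(t_1)+\eta\ \text{ for }0\le l\le\delta .
\]
Since $f$ is nondecreasing, $G_l(t)/(t-l)^2$ is nonincreasing in $t$. Therefore
\begin{equation}\label{Gpos}
G_l(t)\ge\eta\delta^2\qquad(0\le l\le\delta,\ 2\delta\le t\le t_1).
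\end{equation}

Take $\epsilon\le\min\{\eta,a/4\}$ small and then $r$ large. Let $\X$ consist of
the intervals of length $\ell=2r+k$ in $[1,\delta L]$, each with the empty
pattern. Suppose that $B\in\X$ is $\epsilon$-regular, and let $I$ be its middle
$k$ sites. We verify the hypotheses of Lemma~\ref{barrier} with
$y_1=\lfloor t_1L\rfloor$.

Let $x$ be the last site of $I$. For $y>x$,
\[
V(y)-U_n(y)=\sum_{x<j<y}S(j),\qquad S(j)=\sum_{x<i\le j}\bigl(z(i)-n(i)\bigr).
\]
Clearly $S(j)\ge0$ for $j\in B$. If $j=x+r+t\le2\delta L$ with $t\ge1$, then
\eqref{reg} gives
\[
S(j)\ge a(r+t)-1-(a-\eta)t-\epsilon(\ell+t)\ge0
\]
once $r$ is large. The same argument applies to the left of $I$. Thus
$U_n\le V$ on $[1,2\delta L]$.

For $2\delta L\le y\le y_1+k$, \eqref{reg} gives, uniformly in $y$,
\begin{align*}
V(y)-U_n(y)&=L^2\bigl[G_{x/L}(y/L)+O(\epsilon)+o(1)\bigr],\\
\sum_{i>y}(i-y)\bigl(q-n(i)\bigr)&=L^2\bigl[\Gamma(y/L)+O(\epsilon)+o(1)\bigr].
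\end{align*}
For small $\epsilon$, the first line and \eqref{Gpos} show that $U_n\le V$ up to
$y_1$. If $n'$ is in the sector of $n$, then
\[
U_{n'}(y)=yN-P+\sum_{i>y}(i-y)n'(i)\le U_n(y)+\sum_{i>y}(i-y)\bigl(q-n(i)\bigr).
\]
By the two estimates and the choice of $\eta$, this is at most $V(y)$ on
$[y_1,y_1+k]$. So $I$ is empty throughout the class of $n$.

If a class has a member with at least $cL$ regular intervals, then all its
members vanish on a fixed set of at least $cL$ sites, and its
$\mu$-probability is at most $(1-p_0)^{cL}$. Any other class lies in the
exceptional event of Lemma~\ref{seeds}. Now apply Lemma~\ref{tilt}.
\end{proof}

\section{The thermal region}\label{thermal}

From here on we use only pair hops. Put $b_i=\delta_{i+1}-\delta_i$, so that
adding $b_i$ moves a particle from $i$ to $i+1$. Two configurations differ by a
pair hop when their difference is $b_i-b_j$ with $0<|i-j|\le\kappa$.

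\subsection{Linked configurations}

In this subsection configurations are words of an arbitrary length $\ell$, and
their moments are defined by \eqref{moments} with $\ell$ in place of $L$. For
$0\le i\le\ell$ let
\[
H_n(i)=\sum_{j\le i}n(j),\qquad \bar H_n(i)=qi-H_n(i),\qquad
h_n(i)=H_n(i)-qi/2 .
\]
The first two count particles and holes, and $h_n$ is the height profile.
Adding $b_i$ lowers $H_n(i)$ by one, leaves the rest of $H_n$ unchanged, and
raises $P$ by one. Note that $\sum_iH_n(i)=(\ell+1)N-P$.

\begin{definition}
A word is {\it linked} if it has no $\kappa$ consecutive empty sites with
particles somewhere on both sides, and no $\kappa$ consecutive full sites with
holes somewhere on both sides. Equivalently, there is no $j$ with
$0<H(j)=H(j+\kappa)<H(\ell)$, and none with
$0<\bar H(j)=\bar H(j+\kappa)<\bar H(\ell)$.
\end{definition}

The first lemma shows that a linked word can carry a unit of dipole moment over
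any distance.

\begin{lemma}\label{conduct}
If $u$ is linked and both $u+b_i$ and $u+b_j$ are configurations, then
$u+b_i\sim u+b_j$.
\end{lemma}

\begin{proof}
We may assume that $i<j$ and that $u+b_l$ is not a configuration for any
$i<l<j$. For these $l$, either $u(l)=0$ or $u(l+1)=q$. If $j-i\le\kappa$, one
pair hop suffices, so let $j-i>\kappa$.

Let $p+1$ be the first nonempty site in $(i,j]$; it exists since $u(j)\ge1$.
The sites $i+1,\dots,p$ are empty and the sites $p+2,\dots,j$ are full. There
are particles at $i$ and $j$, and holes at $i+1$ and $j+1$. As $u$ is linked,
\[
p-i\le\kappa-1,\qquad j-p\le\kappa .
\]
It follows that $p-i\ge1$ and $j-p\ge2$. If $q=1$ the site $p+1$ is also full,
so that $j-p\le\kappa-1$ and $p-i\ge2$.

Consider $u^*=u+b_i-b_p+b_j$. It is obtained by removing a particle from each
of the distinct nonempty sites $i$, $p+1$, $j$, and adding one at each of
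$i+1$, $p$, $j+1$. The sites $i+1$ and $p$ are empty, and they coincide only if
$q\ge2$. Hence $u^*$ is a configuration. It differs by a pair hop from $u+b_i$
and also from $u+b_j$.
\end{proof}

\begin{lemma}\label{exchange}
Let $v$ and $w$ be linked words of equal length and charge. If $H_v>H_w$
somewhere, there is an $i$ with $H_v(i)>H_w(i)$ such that $v+b_i$ is a linked
configuration. If $H_v<H_w$ somewhere, there is an $i$ with $H_v(i)<H_w(i)$
such that $v-b_i$ is a linked configuration.
\end{lemma}

\begin{proof}
The second statement follows from the first by exchanging particles and holes.
Let $E=\{i:H_v(i)>H_w(i)\}$, and choose $i\in E$ maximizing $h_v$. Then
$0<i<\ell$. If $v(i)=0$, then $i-1\in E$ and $h_v(i-1)>h_v(i)$. If $v(i+1)=q$,
then $i+1\in E$ and $h_v(i+1)>h_v(i)$. Neither is possible, so $v+b_i$ is a
configuration.

Suppose that $v+b_i$ has a forbidden run of empty sites. Since only $H(i)$ was
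lowered, this means that
\[
0<H_v(i-\kappa)=H_v(i)-1<N .
\]
Call the middle value $t$. We have $H_w(i)\le t$. As $w$ is linked,
$H_w(i-\kappa)<t$, and so $i-\kappa\in E$. But
$h_v(i-\kappa)-h_v(i)=\kappa q/2-1>0$, a contradiction.

A forbidden run of full sites would similarly mean that
\[
0<\bar H_v(i)+1=\bar H_v(i+\kappa)<\bar H_v(\ell).
\]
Again call the middle value $t$. Now $\bar H_w(i)\ge t$, hence
$\bar H_w(i+\kappa)>t$ and $i+\kappa\in E$. Since
$h_v(i+\kappa)-h_v(i)=\kappa q/2-1>0$, this too is impossible.
\end{proof}

\begin{theorem}\label{oneclass}
Linked words with the same length, charge and dipole moment belong to the same
class.
\end{theorem}

\begin{proof}
Let $v\ne w$ be two such words. Since $\sum H_v=\sum H_w$, the difference
$H_v-H_w$ takes both signs. By Lemma~\ref{exchange} there is a linked word
$u=v-b_j$ with $H_v(j)<H_w(j)$, and then a linked word $v'=u+b_i$ with
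$H_u(i)>H_w(i)$. Lemma~\ref{conduct} gives $v=u+b_j\sim v'$. The sum
$\sum|H-H_w|$ is smaller by two for $v'$ than for $v$, and we conclude by
induction.
\end{proof}

We next show that a linked word can absorb a neighboring site. It is here that
the curve \eqref{pic} enters.

\begin{lemma}\label{absorb}
For each compact $\K\subset\T$ there is an $\ell_1$ with the following
property. Let $u$ be a linked word of length $\ell\ge\ell_1$ with moments in
$\K$. Then the word obtained by attaching an arbitrary letter to either end of
$u$ is equivalent to a linked word.
\end{lemma}

\begin{proof}
By reflection it is enough to treat the right end. Suppose that the last
$\kappa$ sites of a linked word contain both a particle and a hole. Then the
word stays linked when any letter is attached. By Theorem~\ref{oneclass}, it
therefore suffices to find a linked word with this property that has the same
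length, charge and dipole moment as $u$.

Let $(\rho',\pi')\in\K$ be the moments of $u$ and $N$ its charge. Start with
one particle at each multiple of $\kappa$. Add particles one by one at the
leftmost site that is not full, until there are $N$ of them, and call the
result $v$. This is possible for large $\ell$ since $\rho'>a$. The word $v$ is
linked. It is full on an initial fraction $(\rho'-a)/(q-a)+o(1)$ of its length
and has density $a$ afterwards. Hence its second moment is $-A(\rho')+o(1)$,
and its last $\kappa$ sites contain exactly one particle.

The same construction with holes gives a linked word $w$ of charge $N$. Its
second moment is $A(q-\rho')+o(1)$, and its last $\kappa$ sites contain
$\kappa q-1$ particles. All these estimates are uniform on $\K$. Since
\[
A(\rho')-A(q-\rho')=\frac{a(2\rho'-q)}{2(q-a)},
\]
$\pi_c(\rho')$ is the smaller of $A(\rho')$ and $A(q-\rho')$. So
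$P(v)\le P(u)\le P(w)$ for large $\ell$.

Repeated use of Lemma~\ref{exchange} leads from $v$ to $w$ through linked
words, with $P$ changing by one at each step. One of these words has dipole
moment $P(u)$. Along the way $H(\ell-\kappa)$ stays between its initial and
final values, so the last $\kappa$ sites always contain between $1$ and
$\kappa q-1$ particles.
\end{proof}

\subsection{Typical configurations}

When $\pi\ne0$ the profile $f$ may leave the interval $(a,q-a)$, and the order
in which sites are absorbed matters.

\begin{lemma}\label{nested}
If $(\rho,\pi)\in\T$, there is a continuous increasing family of intervals
$J_t$, $0\le t\le1$, whose moments $(\rho_{J_t},\pi_{J_t})$ all lie in $\T$,
such that $J_0$ is a point, $J_t$ has positive length for $t>0$, and
$J_1=[0,1]$.
\end{lemma}

\begin{proof}
If $\beta=0$, all intervals have the same moments. Let $\beta>0$, and let
$s_*=\frac12-\alpha/\beta\ge\frac12$ be the zero of $\theta$. We shrink $[0,1]$
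to a point.

First take $J=[l,1]$ with $l$ increasing from $0$ to $\min\{2s_*-1,1\}$. The
midpoint of $J$ is at most $s_*$, so $\rho_J\le q/2$, and we must check that
$\pi_J<A(\rho_J)$. By Lemma~\ref{criterion}, $G_0<\Gamma$ on $[0,1]$. Let
$l<1$. If $f(l)<a$, then $G_l\le G_0<\Gamma$ on $J$. If $f(l)\ge a$, then
$G_l<0\le\Gamma$ on $(l,1]$ and $G_l(l)=0<\Gamma(l)$. In both cases
Lemma~\ref{criterion} gives what we need. If $l=1$ is reached, the moments are
$(f(1),0)$, and $a<\rho<f(1)\le q/2$.

If $s_*<1$, continue with $J=[s_*-h,s_*+h]$ and let $h$ decrease to zero. Now
$\rho_J=q/2$, while
\[
\pi_J=\int_{-1/2}^{1/2}u\,m(2h\beta u)\,du
\]
decreases to zero. So the moments stay in $\T$.
\end{proof}

\begin{theorem}\label{weak}
Let $d=1$ and $\kappa q>2$. If $|\pi|<\pi_c(\rho)$, then
$\phi(\Omega_L)\ge1-e^{-cL}$ for some $c>0$ and all large $L$.
\end{theorem}

\begin{proof}
Take the intervals of Lemma~\ref{nested}, with $J_0=\{s_0\}$. Choose $\epsilon$
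so small that the closed $6\epsilon$-neighborhood $\K$ of the curve
$(\rho_{J_t},\pi_{J_t})$ lies in $\T$. Choose $t_*>0$ so that
$|f-f(s_0)|\le\epsilon$ on $J_*=J_{t_*}$. Then $a<f<q-a$ on $J_*$, and every
subinterval of $J_*$ has moments within $\epsilon$ of $(f(s_0),0)$.

Let $\X$ consist of the lattice intervals $B\subset LJ_*$ of a large fixed
length $\ell$. Define $\sigma_B$ by requiring its partial sums to be the
integer parts of the partial sums of $f_y$ over $B$. Its letters lie in
$\{0,\dots,q\}$. Any $\kappa$ consecutive sites have charge greater than
$\kappa a-1=0$ and less than $\kappa(q-a)+1=\kappa q$. Thus $\sigma_B$ is
linked.

Suppose that some $B\in\X$ is $\epsilon$-regular. The partial sums of $\xi$
within $B$ are then bounded by one. By \eqref{reg2}, if $\ell$ and $L$ are
large, the moments of $n$ on any interval $Q\supset B$ are within $4\epsilon$
of those of $f$ on the corresponding subinterval of $[0,1]$.

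Enlarge $B$ one site at a time, first to $\Lambda\cap LJ_*$ and then along the
family $\Lambda\cap LJ_t$, $t\ge t_*$. The moments of $n$ on each of these
intervals lie in $\K$, and moves inside the interval do not alter them. By
induction and Lemma~\ref{absorb}, the restriction of $n$ to each interval is
equivalent to a linked word. In particular so is $n$ itself.

By Theorem~\ref{oneclass}, all configurations of $\Omega_L$ that have a regular
interval lie in one class. The remaining ones form an exponentially small
fraction of $\Omega_L$, by Lemmas~\ref{seeds} and~\ref{tilt}.
\end{proof}

\section{Higher dimensions}\label{dims}

In this section $d\ge2$ and $k\ge5$, and $q\ge1$ is arbitrary.

\begin{theorem}\label{higher}
For every $(\rho,\pi)$ in the interior of $\M$ there is a $c>0$ such that
$\phi(\Omega_L)\ge1-e^{-cL^d}$ for all large $L$.
\end{theorem}

The proof rests on a comparison of two orders of magnitude. A sparse network of
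particles in a box of side $\ell$ can store a dipole moment of order $\ell^d$,
whereas carrying one particle across the box costs only order $\ell$. We first
make this precise and then give the proof.

\subsection{Wires}

For a box $Q$ let $I(Q)=\{z\in\Z^d:3z+[1,4]^d\subset Q\}$. With each
$z\in I(\Lambda)$ associate the {\it cell} and the {\it neighborhood}
\[
K_z=3z+\{2,3\}^d,\qquad M_z=\bigl(3z+[-1,6]^d\bigr)\cap\Lambda .
\]
The neighborhoods cover $\Lambda$, and $K_{z'}\subset M_z$ when $|z-z'|\le1$.
The cell $K_z$ and any nearest-neighbor bond in $M_z$ fit together into a cube
of side $5$.

A {\it wire} for $n$ is a set $W\subset I(\Lambda)$, connected by
nearest-neighbor bonds, each of whose cells contains exactly one particle. The
sites outside these cells form the {\it exterior} of $W$. The {\it load}
$\lambda\in\R^d$ of the wire is the sum of the displacements of its particles
from the centers of their cells. Each coordinate of $\lambda$ is a sum of $|W|$
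terms $\pm\frac12$, which we call signs. Within a sector, the exterior
configuration determines the load.

\begin{lemma}\label{wire}
Let $W$ be a wire for $n$.

\noindent(a) Let $n'$ be in the same sector and have the same wire. If $n$ and
$n'$ agree on the exterior, or differ there by the step of one particle across
a bond in some $M_z$ with $z\in W$, then $n\sim n'$.

\noindent(b) Let $u\in M_z$ and $v\in M_{z'}$ be distinct exterior sites, where
$z$ and $z'$ are joined by a path of length $h$ in $W$. Suppose that
$n(u)\ge1$, $n(v)<q$ and $|\lambda|+8^d(h+1)\le|W|/2$. Then $n$ is equivalent
to a configuration with wire $W$ that equals $n-\delta_u+\delta_v$ on the
exterior.
\end{lemma}

\begin{proof}
(a) Exchanging opposite signs of the same coordinate in two adjacent cells is a
pair hop. Such exchanges generate all rearrangements of the signs, which proves
the first case. In the second, say that the step from $n$ to $n'$ is in the
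positive $r$th direction. The $r$th coordinate of the load of $n$ then exceeds
that of $n'$, so one of its signs is positive. Bring this sign to $z$, and pair
the exterior step with the opposite step in $K_z$. Now use the first case.

(b) For $x\in W$, the exterior part of $M_x$ is connected. Indeed, the sites
having a coordinate congruent to $1$ modulo $3$ are exterior, and they form a
connected subset of $M_x$ because $d\ge2$. Any other exterior site reaches this
subset along the first axis without entering a cell of $W$. These connected
sets have at most $8^d$ sites and overlap for adjacent $x$. So there is a
self-avoiding exterior path from $u$ to $v$, with at most $8^d(h+1)$ bonds,
each lying in some $M_x$.

A particle can be transferred along this path by one step across each bond. To
see this, use induction on the length. If the second site is not full, step to
it and continue from there. If it is full, first transfer from it to $v$ and
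then step to it. The bound on $\lambda$ ensures that every intermediate load
can be realized, so (a) applies at each step.
\end{proof}

We call the operation in (b) a {\it transfer}.

Let $s\ge2$ be an integer, to be fixed in Lemma~\ref{fill}. Call a box
{\it stout} if its longest side is at most three times its shortest. For a
large stout box $Q$ let $W(Q)$ consist of the $z\in I(Q)$ having at least $d-1$
coordinates divisible by $s$. This is a connected grid of lines, with graph
diameter $O(\ell(Q))$ and at least $c\,\ell(Q)^d$ elements.

The {\it depots} of $Q$ are the cells $K_z$ such that all coordinates of $z$
are congruent to $1$ modulo $s$, and both $z$ and $z-(1,\dots,1)$ lie in
$I(Q)$. Each depot is exterior to $W(Q)$ and lies in the neighborhood of one of
its points. The number of depots tends to infinity with $\ell(Q)$.

\begin{definition}
A stout box $Q$ is {\it wired} in $n$ if $W(Q)$ is a wire with
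$|\lambda|\le\ell(Q)^{3/2}$, and each depot of $Q$ contains exactly one
particle, located at its lowest corner.
\end{definition}

In the next two lemmas $Q\subset Q'\subset\Lambda$ are stout boxes such that
every site of $Q'$ is within distance one of $Q$. We allow $Q'=Q$, and we write
$\ell=\ell(Q')$. The lemmas take the places of Theorem~\ref{oneclass} and
Lemma~\ref{absorb}.

We will use the Steinitz lemma, in the following form \cite{GS}: finitely many
vectors in $\R^d$, of norm at most one and with sum zero, can be ordered so
that every partial sum has norm at most $d$.

\begin{lemma}\label{wiredclass}
For each $s$ the following holds when $\ell$ is large. If $n$ and $n'$ lie in
the same sector and agree outside $Q'$, and $Q$ is wired in both, then
$n\sim n'$.
\end{lemma}

\begin{proof}
Write $W=W(Q)$. Call a site of $Q'$ {\it free} if it is in neither a cell of
$W$ nor a depot of $Q$. We first show that a particle can be moved from any
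nonempty free site $u$ to any free site $v$ that is not full, with no other
change in the exterior of $W$. For this we assume only that $W$ is a wire with
$|\lambda|\le2\ell^{3/2}$ and that the depots have their prescribed contents.

Take a shortest path $z_0,\dots,z_h$ in $I(\Lambda)$ from $W$ to the set
$\{z:u\in M_z\}$. Its length is $O(s)$, and none of its cells contains $u$.
Choose such a path for $v$ as well. Let $w$ be the highest corner of a depot
that lies on neither path.

For $j=1,\dots,h$ in turn, make the charge of $K_{z_j}$ equal to one, using the
wire $W\cup\{z_1,\dots,z_{j-1}\}$. This takes at most $2^dq$ transfers between
$K_{z_j}$ and depots. For each of them use a new depot, off the path and not
containing $w$. Then $z_j$ can be added to the wire. After the last stage,
transfer a particle from $u$ to $w$. Finally, for $j=h,\dots,1$, drop $z_j$
from the wire and restore the original contents of $K_{z_j}$ and of the depots
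used for it. The total charge of these cells is unchanged, so this again takes
a bounded number of transfers.

The total number of transfers is bounded independently of $\ell$, and each
changes the load by $O(\ell)$. Adding or dropping a cell changes it by at most
$\frac12$. The load therefore stays $O(\ell^{3/2})$, while the wire has at
least $c\ell^2$ cells. So Lemma~\ref{wire}(b) applies throughout.

The net effect on the exterior of $W$ is $-\delta_u+\delta_w$. Now consider a
configuration in the same sector, with wire $W$, whose exterior is the original
one changed by $-\delta_u+\delta_v$. It exists since its load is
$O(\ell^{3/2})$. The same procedure, applied to it with $v$ in place of $u$,
ends with the same exterior. Lemma~\ref{wire}(a) proves the claim.

On the free sites write $n'-n=\sum_{j=1}^t(\delta_{v_j}-\delta_{u_j})$, where
$n>n'$ at each $u_j$ and $n<n'$ at each $v_j$. These displacements respect the
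bounds $0$ and $q$ in whatever order they are performed. The vectors $v_j-u_j$
have norm at most $\ell$, and their sum is the difference of the two loads.
Apply the Steinitz lemma to these vectors minus their average. In the resulting
order the load stays within $2d\ell$ of the segment joining its initial and
final values, and hence below $2\ell^{3/2}$. By the claim all the displacements
can be performed. One more use of Lemma~\ref{wire}(a) completes the proof.
\end{proof}

\begin{lemma}\label{fill}
There are $s$ and $\epsilon_1>0$, depending only on $d$, $q$ and $f$, such that
the following holds for large $\ell$. If $N'\in\Z$ and $P'\in\Z^d$ satisfy
\[
\Bigl|N'-\sum_{Q'}f_y\Bigr|\le\epsilon_1\ell^d,\qquad
\Bigl|P'-N'c(Q')-\sum_{Q'}(y-c(Q'))f_y\Bigr|\le\epsilon_1\ell^{d+1},
\]
then there is a configuration on $Q'$, with charge $N'$ and dipole moment $P'$,
in which both $Q$ and $Q'$ are wired.
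\end{lemma}

\begin{proof}
Fill the depots of $Q'$ as prescribed. Put one particle in each cell of
$W(Q')$, with the signs balanced as evenly as possible within $W(Q)$ and within
$W(Q')\setminus W(Q)$. For large $\ell$ these cells occupy at most $C\ell^d/s$
sites, with $C$ depending only on $d$. Let $F$ be the rest of $Q'$.

We first supply the missing charge and dipole moment by a real function on $F$
of the form
\[
g(y)=f_y+\gamma_0+\gamma\cdot(y-c(Q'))/\ell .
\]
This is a linear system for $(\gamma_0,\gamma)$. Its matrix, divided by
$\ell^d$, is within $O(1/s)$ of the corresponding matrix for $Q'$. The latter
is diagonal, with entries bounded below because $Q'$ is stout. So for large $s$
there is a solution of size $O(\epsilon_1+1/s)$. Since $f$ is bounded away from
$0$ and $q$, we can fix $s$ and $\epsilon_1$ so that $0\le g\le q$.

The functions $F\to[0,q]$ with the same charge and dipole moment as $g$ form a
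nonempty polytope. At a vertex, at most $d+1$ values lie strictly between $0$
and $q$. Round these to integers, keeping their sum. The charge is now correct,
and the error in the dipole moment is an integer vector of size $O(\ell)$.
Remove it by reversing $O(\ell)$ signs in $W(Q)$, which has at least $c\ell^2$
cells. Both loads are then $O(\ell)$.
\end{proof}

\subsection{Growth of a wired box}

\begin{proof}[Proof of Theorem~\ref{higher}]
Take $s$ and $\epsilon_1$ from Lemma~\ref{fill}, and put
$\epsilon=\epsilon_1/4$. Let $\X$ consist of the cubes of a large fixed side
contained in $[L/3,2L/3]^d$. By Lemma~\ref{fill}, each $B\in\X$ has a pattern
$\sigma_B$ in which $B$ is wired and for which
\[
\Bigl|\sum_B\xi_y\Bigr|\le1,\qquad\Bigl|\sum_B(y-c(B))\xi_y\Bigr|\le1 .
\]

Suppose that $B\in\X$ is $\epsilon$-regular in $n$. Let $Q_j$ be the set of
sites of $\Lambda$ within distance $j$ of $B$. These boxes are stout, and they
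increase from $B$ to $\Lambda$. By \eqref{reg2}, the charge and dipole moment
of $n$ on each $Q_j$ satisfy the hypotheses of Lemma~\ref{fill}.

We construct configurations $n_j\sim n$ that agree with $n$ outside $Q_j$ and
in which $Q_j$ is wired. Start with $n_0=n$. Given $n_j$, note that it has the
same charge and dipole moment on $Q_{j+1}$ as $n$. Lemma~\ref{fill} provides a
configuration $n_{j+1}$ in the same sector, equal to $n$ outside $Q_{j+1}$, in
which both $Q_j$ and $Q_{j+1}$ are wired. By Lemma~\ref{wiredclass},
$n_{j+1}\sim n_j$.

Thus $n$ is equivalent to a configuration in which $\Lambda$ is wired. By
Lemma~\ref{wiredclass} with $Q=Q'=\Lambda$, all such configurations in
$\Omega_L$ belong to one class. Lemmas~\ref{seeds} and~\ref{tilt} finish the
proof.
\end{proof}

\section{Summary}\label{summary}

For moments in the interior of $\M$ we have obtained the following picture.

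\begin{center}
\begin{tabular}{lll}
\hline
Model & Moments & Largest class\\
\hline
$d=1$, $(k-2)q>2$ & $|\pi|<\pi_c(\rho)$ & $1-\phi\le e^{-cL}$\\
$d=1$, $(k-2)q>2$ & $|\pi|>\pi_c(\rho)$ & $\phi\le e^{-cL}$\\
$d\ge2$, $k\ge5$ & all & $1-\phi\le e^{-cL^d}$\\
\hline
\end{tabular}
\end{center}

\noindent In the first and third cases, consider a continuous-time Markov chain
that performs the allowed moves at positive symmetric rates. From all but an
exponentially small fraction of initial configurations, it converges to a
distribution that is exponentially close, in total variation, to the uniform
distribution on the sector.

We have not treated the critical curve $|\pi|=\pi_c(\rho)$, nor the ranges
$k=3,4$ in dimension $d\ge2$. Our results concern accessibility only. They give
no bound on relaxation times, and they do not address the thermalization of a
quantum system within its largest Krylov subspace. The seeds used for $d\ge2$
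are very rare at low density, so systems of moderate size may still appear
frozen.

\appendix
\section{Regular cubes}\label{appseeds}

\begin{proof}[Proof of Lemma~\ref{seeds}]
Fix $B\in\X$. There are at most $(3t)^{2d}$ boxes $R$ that meet $B$ and satisfy
$\max\{\ell,\ell(R)\}=t$. By Hoeffding's inequality \cite{Hoeffding}, each of
them violates \eqref{reg} with probability at most
$2\exp(-2\epsilon^2t^d/q^2)$. Choose $\ell_0$ so that these bounds, summed over
all boxes with $t\ge\ell_0$, total at most $1/2$.

For $T\ge\ell$, let $E_B$ be the event that $n=\sigma_B$ on $B$ and that
\eqref{reg} holds whenever $\ell(R)\le T$. Condition \eqref{reg} involves only
sites outside $B$. Hence $\mu(E_B)\ge p:=\frac12p_0^{\ell^d}$, for every $T$.
Sort the cubes by the residues of their corners modulo $\ell+2T$. Within each
of the boundedly many groups the events $E_B$ are independent. Applying
Hoeffding's inequality to each group, we find that at least $p\gamma L^d/2$ of
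the events occur, except with probability at most $e^{-c(T)L^d}$.

It remains to control larger boxes. Take $T$ so large that
$q\ell^d\le\epsilon T^d/2$. Call a box $R$ {\it deviant} if $\ell(R)>T$ and
$|\sum_R\xi_y|\ge\epsilon\ell(R)^d/2$. This has probability at most
$2\exp(-c_1\ell(R)^d)$, where $c_1=\epsilon^2/(2q^2)$. If $E_B$ occurs and $B$
meets no deviant box, then $B$ is $\epsilon$-regular.

Choose disjoint deviant boxes $R_1,R_2,\dots$ greedily, in decreasing order of
their longest sides. Every cube of $\X$ that meets a deviant box lies within
distance $2\ell(R_i)$ of some $R_i$. So the number of such cubes is at most
$5^d\sum_i\ell(R_i)^d$. If this number exceeds $p\gamma L^d/4$, then
\[
\sum_i\ell(R_i)^d\ge\gamma'L^d,\qquad\gamma'=5^{-d}p\gamma/4 .
\]
Disjoint boxes are deviant independently, and there are at most $L^dt^d$ boxes
with longest side $t$. Summing over all disjoint families, we bound the
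probability of the last inequality by
\begin{align*}
e^{-c_1\gamma'L^d/2}\prod_{R:\,\ell(R)>T}&\bigl(1+2e^{-c_1\ell(R)^d/2}\bigr)\\
&\le\exp\Bigl(-\tfrac12c_1\gamma'L^d+2L^d\sum_{t>T}t^de^{-c_1t^d/2}\Bigr).
\end{align*}
Since $\gamma'$ does not depend on $T$, we can fix $T$ so that this is
exponentially small in $L^d$. Outside the two exceptional events, at least
$p\gamma L^d/4$ cubes are $\epsilon$-regular.
\end{proof}

\end{document}
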